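\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\w}{{\omega}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Extremal Problems for Intrinsically $n$-linked Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be large, and let $G$ be a graph on $N$ vertices that embeds in $\R^3$ with no non-split $n$-component link. We prove that $G$ is $(3n-1)$-colorable, and that $G$ has at most $2nN-n(2n+1)$ edges when $N\ge Cn$, where $C$ is an absolute constant. Further, if $G$ is $2$-connected and $N\ge(3+\eps)n$, then $G$ has a vertex of degree at most $2n+1$. All three bounds are attained.
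\end{abstract}

\maketitle

\section{Introduction}

Conway and Gordon \cite{CG} and Sachs \cite{Sa} discovered that some graphs, among them $K_6$, cannot be placed in $\R^3$ without creating a nontrivial link. Such graphs are called \emph{intrinsically linked}, and Robertson, Seymour, and Thomas \cite{RST} characterized them by their minors. Sachs also asked how many edges, and how large a chromatic number, the remaining graphs can have. Both answers come from theorems on $K_6$ minors. Such a graph on $N\ge4$ vertices has at most $4N-10$ edges \cite{Ma}, and it is $5$-colorable \cite{RST2}.

A link is \emph{split} if some sphere disjoint from it has components on both sides. A graph is \emph{intrinsically $n$-linked} if each of its embeddings contains a non-split link with $n$ components. For $n>2$, work on this property has concentrated on particular graphs. Flapan, Naimi, and Pommersheim \cite{FNP} showed that $K_{10}$ is intrinsically $3$-linked and that $K_9$ is not. Flapan, Foisy, Naimi, and Pommersheim \cite{FFNP} gave minor minimal examples for every $n$. O'Donnol \cite{OD} proved that $K_{2n+1,2n+1}$ and $K_{2n,2n,1}$ are intrinsically $n$-linked. Drummond-Cole and O'Donnol \cite{DO} proved the same for $K_{\lfloor 7n/2\rfloor}$, and for complete graphs of order $(3+o(1))n$. For arbitrary graphs, a theorem of Reed and Wood on sparse minors \cite{RW}, applied to the examples of \cite{FFNP}, shows that $O(nN)$ edges force the property. We know of no sharp result of this kind for any $n>2$.

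Here we answer both of Sachs' questions for $n$-component links when $n$ is large. A graph that is not intrinsically $n$-linked is $(3n-1)$-colorable (Corollary \ref{cor}). If it has $N\ge Cn$ vertices, then it has at most
\[
2nN-n(2n+1)
\]
edges (Theorem \ref{thm2}). Both bounds are exact, and at $n=2$ the formulas read $5$ and $4N-10$. The edge bound differs from the bound $(2n-1)(N-n)$ of Erd\H{o}s and P\'osa \cite{EP} for graphs without $n$ disjoint cycles: linking costs exactly $N-2n$ additional edges.

We also prove a linked version of the theorem of Corr\'adi and Hajnal \cite{CH}, by which $3n$ vertices and minimum degree $2n$ force $n$ disjoint cycles. A $2$-connected graph is intrinsically $n$-linked if it has $(3+\eps)n$ vertices and minimum degree $2n+2$, or $3n$ vertices and minimum degree $(2+\eps)n$ (Theorem \ref{thm1}). Minimum degree $2n+1$, which is that of O'Donnol's graphs, is not enough in general. As a special case, the smallest intrinsically $n$-linked complete graph is $K_{3n}$ for large $n$, which settles the question of \cite{OD,DO} in that range.

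The topological core of the proof is Lemma \ref{hom}, which computes linking numbers in a subgraph obtained from Ramsey's theorem. The use of Ramsey's theorem on spatial graphs goes back to Negami \cite{Ne} and Miyauchi \cite{Mi}. Rerouting a cycle in order to change its linking numbers is an idea from \cite{FFNP,FMN}, and the slots of Lemma \ref{span} are a form of the absorbing method of \cite{RRS}. The rest is a stability argument. A counterexample must contain a nearly complete bipartite graph with one side of size about $2n$, and in that situation we can count cycles exactly.

\section{Key Lemmas}

Graphs are finite and simple, and embeddings are piecewise linear. We write $|G|$, $e(G)$, and $\delta(G)$ for the order, number of edges, and minimum degree of $G$. A vertex \emph{misses} the vertices to which it is not adjacent. Two sets are \emph{complete} to each other if all edges between them are present. A \emph{square} is a $4$-cycle and a \emph{claw} is a copy of $K_{1,3}$. In a hierarchy such as $a\ll b\ll c$, each constant is sufficiently small in terms of those to its right. As usual, a graph with an intrinsically $n$-linked minor is intrinsically $n$-linked.

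For disjoint cycles $J,K$ in an embedded graph, $\w(J,K)$ denotes the linking number modulo $2$, and $J$ \emph{links} $K$ if $\w(J,K)=1$. If $J$ links a mod $2$ sum of cycles, each disjoint from $J$, then it links one of the summands. A link is \emph{coherent} if its components form a connected graph under the relation of linking. Coherent links are non-split. We use two facts from \cite{Sa}: every embedded $K_{4,4}$ contains two linked squares, and in every embedded $K_{3,3,1}$ some triangle through the vertex of degree six links the complementary square.

\subsection*{Linking in blow-ups}

Let $R$ be a graph, some of whose vertices may be declared \emph{fixed}. The \emph{blow-up} $R(M)$ replaces each vertex by a \emph{class}, and each edge by a complete bipartite graph. The class of a fixed vertex has one element, and the other classes have $M$ elements. A \emph{lift} of a cycle $C$ of $R$ is obtained by choosing one vertex in each class of $C$.

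\begin{lem}\label{hom}
For every $R$ and $m\ge2$ there is an $M$ such that every embedded $R(M)$ contains a copy of $R(2m+1)$ with the following property, for a suitable assignment of heights $-m,\dots,m$ to the vertices of each class (fixed vertices have height $0$).

Let $C,D$ be cycles of $R$, where $D$ has no fixed vertex, and let $J,K$ be disjoint lifts of $C,D$. For $v\in V(C)\cap V(D)$, put $z_v=1$ if $K$ is higher than $J$ in the class of $v$, and $z_v=0$ otherwise. Then
\[
\w(J,K)=\sum_{uv\in E(C)\cap E(D)}z_uz_v+\lambda_{C,D}(z)\pmod 2,
\]
where $\lambda_{C,D}$ is an affine function depending only on $C$ and $D$.
\end{lem}

\begin{proof}
Fix a regular projection and order each class. For disjoint edges $e,f$, let $c(e,f)$ be the parity of the number of times $e$ crosses over $f$. Repeated use of the product Ramsey theorem \cite{GRS} gives a copy of $R(2m+1)$ in which $c(e,f)$ depends only on the edges of $R$ under $e$ and $f$, and on the order of their ends in the classes that both meet.

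Now $\w(J,K)$ is the sum of $c(e,f)$ over $e\in J$ and $f\in K$. If $e,f$ lie over different edges of $R$, then $c(e,f)$ depends on at most one $z_v$, so it is affine. If both lie over $uv$, then $c(e,f)$ is $\kappa_{uv}z_uz_v$ plus an affine function. Suppose $\kappa_{uv}=0$, and take two disjoint squares between the classes of $u$ and $v$. In the sum of the sixteen terms $c(e,f)$, each constant or linear contribution is repeated an even number of times. So no two such squares link, contrary to Sachs' theorem on $K_{4,4}$. Hence $\kappa_{uv}=1$.
\end{proof}

We call such a copy \emph{homogeneous}, and we always take $m$ as large as is needed. A lift is \emph{central} if all its heights are $0$.

Suppose $C$ and $D$ share an edge. The polynomial in Lemma \ref{hom} is then not constant, so for each $b\in\{0,1\}$ it takes the value $b$ at some $z$. In the class of each $v\in V(D)$, keep the positive heights if $v\notin V(C)$ or $z_v=1$, and keep the negative heights otherwise. The kept vertex of height $\pm h$ is said to have \emph{level} $h$. We call these the \emph{$(C,D,b)$-levels}. They have the following property.
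\begin{itemize}
\item[$(*)$] If all heights of a lift $J$ of $C$ have absolute value less than $h$, then $\w(J,K)=b$ for every lift $K$ of $D$ whose vertices have levels at least $h$.
\end{itemize}

From now on $\ell\in\{3,4\}$, and the classes of a blow-up of the cycle $C_\ell$ are indexed modulo $\ell$. Fix a constant $p$ that serves as $M$ in Lemma \ref{hom} for $R=C_\ell(2)$ and $m=7$, for both values of $\ell$.

\begin{defn}
A \emph{port} of a coherent link $L$ is a copy $P$ of $C_\ell(p)$, disjoint from $L$, such that some component of $L$ links every lift in $P$. The pair $(L,P)$ is a \emph{unit}.
\end{defn}

By $(*)$, any $p$ sufficiently high $(C,D,1)$-levels form a port for a lift of $C$, provided $D$ is a triangle or square. A port that is no longer needed can be divided into $p$ lifts, and adding these to $L$ keeps it coherent.

\begin{lem}\label{join}
Let $(L,P)$ and $(L',P')$ be disjoint units with the same $\ell$. Suppose that, for each $i$, class $i$ of $P$ is complete to classes $i\pm1$ of $P'$. Then $V(P)\cup V(P')$ can be partitioned into $\ell$-cycles that form a coherent link together with $L$ and $L'$.
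\end{lem}

\begin{proof}
The two ports span $R(p)$, where $R=C_\ell(2)$ has vertices $1,\dots,\ell,1',\dots,\ell'$. Start with the cycle $D_0=12\cdots\ell$. Add primes to its vertices one at a time, and then remove the primes in the same order. This gives cycles $D_0,\dots,D_{2\ell-1}$ such that consecutive ones share an edge, $D_\ell$ is entirely primed, and every vertex of $R$ lies in exactly $\ell$ of them.

In a homogeneous copy, let $J_0$ be the central lift of $D_0$, and let $J_k$ be the lift of $D_k$ at $(D_{k-1},D_k,1)$-level $k$. Then $J_k$ links $J_{k-1}$. Moreover $J_0$ links a component of $L$, and $J_\ell$ links a component of $L'$. Each class has $p-\ell$ vertices left, and we divide these into lifts in $P$ and in $P'$.
\end{proof}

\begin{lem}\label{span}
There are constants $\eta_0>0$ and $s_0$ with the following property. Let $V_1,\dots,V_\ell$ be disjoint sets of $s\ge s_0$ vertices in an embedded graph. Let at most $\eta_0s$ units be given, disjoint from each other and from the $V_i$, whose ports have $\ell$ classes. Suppose that every vertex of $V_i$, and every vertex in class $i$ of a port, misses at most $\eta_0s$ vertices in each of $V_{i-1}$ and $V_{i+1}$. Then the vertices of the $V_i$ and of the ports can be partitioned into $\ell$-cycles that form a coherent link together with the given links.
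\end{lem}

\begin{proof}
Put $r_0=13+3p$ and let $r\in\{r_0,r_0+1\}$. In a homogeneous blow-up of $C=C_\ell$, take the $(C,C,1)$-levels $1,\dots,r$. Let $J_h$ be the lift at level $h$. Every lift that uses only levels above $1$ links $J_1$. Levels $14,\dots,13+3p$ provide three ports. For each $i=1,\dots,\ell$, delete the vertex $x_i$ of level $3i+1$ in class $i$, and call the vacancy the $i$th \emph{slot}. We call the result a \emph{tile}. It has $r-1$ vertices in each class.

Say that a vertex $v$ outside the tile \emph{fits} the $i$th slot if it is adjacent to the four vertices of levels $3i\pm1$ in classes $i\pm1$. Consider the four cycles that use $v$ in place of class $i$, use level $3i-1$ or $3i+1$ in each of classes $i+1$ and $i+2$, and, if $\ell=4$, use level $3i+1$ in class $i+3$. Their mod $2$ sum is a square $Q$ between classes $i+1$ and $i+2$, and $Q$ does not depend on $v$. Taking $v=x_i$ and summing the formula of Lemma \ref{hom} over the four values of $(z_{i+1},z_{i+2})$ gives $\w(J_{3i},Q)=1$. So for any $v$ that fits, one of the four cycles links $J_{3i}$. The unused vertices of levels $3i\pm1$ form one more lift, which links $J_1$. Thus a tile whose slots are filled with fitting vertices splits into a coherent link and three ports.

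Write $s$ as a sum of $q\ge s/(r_0+1)$ terms equal to $r_0$ or $r_0+1$. We choose disjoint tiles with these values of $r$, one after another, with class $i$ in $V_i$. We require class $i$ of the $k$th tile to be complete to classes $i\pm1$ of the previous tile, and of the $k$th given port if there is one. At least $q$ vertices of each $V_i$ are always unused. Since $\eta_0$ is small and $s$ is large, the blow-up needed for Lemma \ref{hom} can be chosen greedily, because each new vertex need only be adjacent to boundedly many earlier ones. Also $\eta_0s\le q$, so every given port is assigned a tile.

At the end, $V_i$ has $q$ unused vertices, and there are $q$ slots with index $i$. Each of these slots is fitted by all but $4\eta_0s$ of these vertices, and each vertex fits all but $2\eta_0s$ of the slots. Both numbers are at most $q/2$, so Hall's theorem fills all the slots. Use Lemma \ref{join} to join consecutive tiles, and to join the $k$th tile to the $k$th given unit. Then divide the remaining ports into lifts.
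\end{proof}

\begin{lem}\label{gad}
There is a constant $M_1$, and for each $r$ a constant $M_2(r)$, such that the following holds. Let $U,W$ be sets of $M$ vertices, complete to each other, in an embedded graph. Take $M=M_1$ in {\rm(a)--(c)} and $M=M_2(r)$ in {\rm(d)}. In each case there is a unit $(L,P)$, where $P$ has four classes lying alternately in $U$ and $W$, and $L$ is as described.
\begin{enumerate}
\item[(a)] If $x\notin U\cup W$ is complete to $U$, then $L$ is a square made of $x$, two vertices of $U$, and one of $W$.
\item[(b)] If a claw disjoint from $U\cup W$ is complete to $U$, then $L$ consists of a triangle and a square. The triangle is made of an edge of the claw and a vertex of $U$. The square is made of another vertex of the claw, two vertices of $U$, and one of $W$.
\item[(c)] If $U$ is a clique and $O$ is a cycle disjoint from $U$ and complete to $U$, then $L$ consists of three triangles in $U\cup W\cup V(O)$, having one, two, and two vertices in $U$. Here $O$ may meet $W$.
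\item[(d)] If a set $T$ of $M$ further vertices is complete to $U\cup W$, then $L$ consists of a square between $U$ and $W$, and $r$ triangles each meeting $T$, $U$, and $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Take classes $U_0,\dots,U_3\subset U$ and $W_1,W_2\subset W$, together with the fixed vertices or extra class named below, and pass to a homogeneous copy. Let $a_i\in U_i$ and $w_1\in W_1$ have height $0$.

(a) Fix $x$. The central square $xa_1w_1a_2$ has a port over $U_1W_1U_2W_2$, by $(*)$.

(b) Fix the center $c$ and the leaves $x_1,x_2,x_3$ of the claw. With $a_1,a_2,a_3$ they span $K_{3,3,1}$. So, after relabeling, $cx_1a_1$ links $x_2a_2x_3a_3$. The latter is the sum of the squares $x_2a_2w_1a_3$ and $x_3a_2w_1a_3$, so the triangle links one of these. That square has a port as in (a).

(c) Fix three vertices $u,v,x$ of $O$, and choose $W_1,W_2$ to avoid them. They cut $O$ into three arcs. Using two of the arcs as edges, we have a subdivided $K_{3,3,1}$ with parts $\{v,x,a_0\}$, $\{a_1,a_2,a_3\}$, $\{u\}$. Up to symmetry there are two possibilities.
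\begin{itemize}
\item The cycle formed by the arc $uv$ and $a_1$ links $xa_2a_0a_3$, which is the sum of $xa_0a_2$ and $xa_0a_3$.
\item The triangle $ua_0a_1$ links $va_2xa_3$, which is the sum of the cycles formed by the arc $vx$ with $a_2$ and with $a_3$.
\end{itemize}
In either case a central triangle $J=ya_0a_i$, with $y\in\{u,v,x\}$, links a disjoint cycle formed by an arc of $O$ and some $a_k$. This cycle is a sum of triangles disjoint from $J$, so $J$ links a triangle $J'$ formed by $a_k$ and an edge $e$ of $O$. By $(*)$, some lift $J''$ of $U_0U_iW_1$ at level $1$, $2$, or $3$ avoids $e$ and links $J$. At higher levels, avoiding $e$, it has a port over $U_0W_1U_iW_2$. Take $L=J\cup J'\cup J''$.

(d) Use $T$ as an extra class. Take the central lift of $U_1W_1U_2W_2$. By $(*)$ it links $r$ lifts of $TU_1W_1$ at levels $1,\dots,r$, and it has a port at higher levels.
\end{proof}

\subsection*{The structure of a counterexample}

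Given $M$, a \emph{block} is a copy of $C_3(M)$ or of $C_4(M)=K_{2M,2M}$. The \emph{weight} of a family of disjoint blocks is $M$ times their number, and $w(F)$ is the largest weight of such a family in $F$.

\begin{lem}\label{ring}
Let $1/n\ll1/M\ll\eta<1/2$. Let $G$ be $2$-connected, and let $H\subset G$ be a disjoint union of one or two $\eta n$-connected graphs. If $w(H)\ge(1+\eta)n$, then $G$ is intrinsically $n$-linked.
\end{lem}

\begin{proof}
Embed $G$, and choose $1/M\ll1/r\ll1/k\ll\eta$. By $(*)$, a sufficiently large blow-up of a cycle contains a \emph{group} of disjoint lifts
\[
Q_1,S_1,Q_2,S_2,\dots,Q_k,S_k,S_{k+1},\dots,S_r,
\]
in which each $S_i$ links all its predecessors and each $Q_i$ links none of its predecessors. In particular the $S_i$ are pairwise linked, and the matrix $(\w(Q_i,S_j))_{i,j\le k}$ is triangular and invertible modulo $2$.

Take $\lceil(1+\eta)n/M\rceil$ disjoint blocks in $H$. They have at most $8n$ vertices in all. Remove groups from them for as long as possible. We obtain at most $2n/r$ groups, containing at least $(1+\eta/2)n$ cycles $S_i$. If $H$ has two components, join them by two disjoint paths with interiors outside $H$, and discard the at most four groups that contain an end of one of these paths.

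Call these ends, and two chosen vertices on each $Q_i$, \emph{terminals}. Pair the terminals within each component of $H$ so that paths joining the pairs, one arc of each $Q_i$, and the two connecting paths (if present) will close up into a single cycle. Let $Y$ consist of the terminals and the vertices of all $Q_i,S_i$ with $i\le k$. Then $|Y|\le16kn/r+4$.

Put $\mu=\lceil200/\eta\rceil$, and give each terminal $\mu$ private neighbors in $H-Y$. Each component of $H-Y$ is $\eta n/2$-connected. By a theorem of Thomas and Wollan \cite{TW}, in a $10h$-connected graph any $h$ disjoint pairs of vertices can be joined by disjoint paths. So in each component of $H$ there are $\mu$ systems of paths joining the paired terminals, with mutually disjoint interiors avoiding $Y$. One of the systems meets at most $8n/\mu$ of the cycles $S_i$. Use it, and discard the cycles $S_i$ that it meets. At least $(1+\eta/4)n$ cycles $S_i$ survive, including $S_1,\dots,S_k$ in each remaining group.

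Complete the paths to a cycle $Z$ by choosing one of the two arcs of each $Q_i$, independently and uniformly at random. Changing the arc of $Q_i$ adds $Q_i$ to $Z$. Hence for each group the vector $(\w(Z,S_j))_{j\le k}$ is uniformly distributed, and it is nonzero with probability $1-2^{-k}$. For some choice, then, $Z$ lies in a coherent link with at least $(1-2^{-k})(1+\eta/4)n\ge n$ components. This link has a coherent sublink with $n$ components.
\end{proof}

The next lemma adapts an argument of Penev, Thomass\'e, and Trotignon \cite{PTT}.

\begin{lem}\label{conn}
If $\delta(F)\ge4k$, then $F$ has a $k$-connected induced subgraph $H$ in which all but at most $2k$ vertices have fewer than $k$ neighbors outside $H$.
\end{lem}

\begin{proof}
For $U\subset V(F)$, give each $v\in U$ the charge $\min\{k,|N(v)\sm U|\}$. Choose $U$ minimal such that the total charge is at most $2k^2$ and some charge is less than $k$. The set $V(F)$ has these properties, so $U$ exists, and $|U|>3k$. It suffices to show that $F[U]$ is $k$-connected.

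Otherwise there is a partition $U=X\cup S\cup Y$, where $|S|<k$, the sets $X,Y$ are nonempty with no edges between them, and $X$ has total charge at most $k^2$. If some vertex of $X$ has charge less than $k$, then $X\cup S$ contradicts minimality. If not, then $|X|\le k$, and deleting $X$ changes the total charge by at most $|S||X|-k|X|<0$. As $|U\sm X|>2k$, some charge in $U\sm X$ is less than $k$. So $U\sm X$ contradicts minimality.
\end{proof}

\begin{lem}\label{lp}
Let $1/n\ll1/M,\eta$ and $n\le|F|\le12n$. Then $F$ has a subgraph $F'$ with $|F'|\ge|F|-\eta n$, in which each vertex has lost at most $\eta n$ neighbors, and there is a function $y\colon V(F')\to[0,\infty)$ with the following properties. Its sum is at least $1/2$ on every edge of $F'$, at least $1$ on every triangle of $F'$, and at most $w(F)+\eta n$ on $V(F')$. The same holds if the condition on triangles is dropped and only bipartite blocks are counted in $w(F)$.
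\end{lem}

\begin{proof}
Apply the degree form of the regularity lemma \cite{KS}, with regularity parameter $\rho$ and density threshold $\tau$, where $\rho\ll\tau\ll\eta$. Let $F'$ be the cleaned graph without the exceptional set, let $R$ be the reduced graph, and let $m$ be the cluster size.

Take an optimal fractional packing of edges and triangles of $R$, in which an edge is worth $1/2$ and a triangle is worth $1$, and let $\nu$ be its value. An optimal dual solution, extended to be constant on clusters, satisfies the conditions on edges and triangles and has sum $m\nu$.

We may assume that the packing is a basic solution, so that it uses at most $|R|$ edges and triangles. Split the clusters in the proportions that it prescribes. By the embedding lemma \cite{KS}, any subsets of size at least $\sqrt\rho\,m$ in the clusters of an edge or triangle of $R$ contain a corresponding block. Removing blocks greedily gives $w(F)\ge m\nu-|R|(\sqrt\rho\,m+1)\ge m\nu-\eta n$. For the last assertion, pack only edges.
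\end{proof}

\begin{lem}\label{blocks}
Let $1/n\ll1/M\ll\eta\ll\gamma\ll\eps\le1$. Suppose $F$ is not intrinsically $n$-linked and $\delta(F)\ge(2-6\eta)n$. Then $w(F)\ge0.6n$. If also $|F|\ge(3+\eps)n$ and $w(F)<(1+\eta)n$, then there is a set $A$ with $|A|\le(2+\gamma)n$ such that every subgraph of $F-A$ has average degree at most $\gamma n$.
\end{lem}

\begin{proof}
We may assume throughout that $w(F)<(1+\eta)n$. Put $N=|F|$.
\smallskip

\textbf{Case 1:} $N>12n$.
\smallskip

K\"uhn and Osthus \cite{KO} proved that, for fixed $s\ge2$, a graph of average degree $d$ with no $K_{s,s}$ subgraph has a complete minor of order $d^{1+1/(2(s-1))+o(1)}$. By O'Donnol's theorem \cite{OD}, $F$ has no $K_{4n+2}$ minor. Hence every subgraph of $F$ with average degree at least $\eta^2n$ contains a bipartite block.

Let $X$ be the vertex set of a maximal family of disjoint blocks, and put $Y=V(F)\sm X$. Next take a maximal family of disjoint bipartite blocks with one side in $X$ and the other in $Y$. Let it cover $A\subset X$ and $Y'\subset Y$, and put $Y''=Y\sm Y'$. Then $|X|<4(1+\eta)n$ and $|A|=|Y'|<2(1+\eta)n$, so $|Y''|\ge0.49N$.

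Neither $F[Y]$ nor the bipartite graph between $X\sm A$ and $Y''$ contains a block. So the numbers of neighbors outside $A$, summed over $Y''$, total at most $2\eta^2nN$. Therefore there is a set $I\subset Y''$ of $3n$ vertices, each with at least $(2-7\eta)n$ neighbors in $A$. In particular $w(F)\ge|A|/2\ge0.6n$, and each vertex of $I$ misses at most $9\eta n$ vertices of $A$.

Suppose a subgraph of $F-A$ has average degree greater than $\gamma n$. It has a subgraph of minimum degree at least $\gamma n/2$, from which we can greedily remove blocks of weight between $\gamma n/20$ and $\gamma n/20+M$. Now greedily remove blocks between $A$ and the rest of $I$. At least $n/2$ vertices of $I$ always remain, so we can continue until fewer than $10\eta n$ vertices of $A$ remain. The total weight is at least $(1-9\eta+\gamma/20)n$, a contradiction.
\smallskip

\textbf{Case 2:} $N\le12n$.
\smallskip

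Take $F'$ and $y$ from Lemma \ref{lp}. Put $N'=|F'|$ and $d=\lceil(2-7\eta)n\rceil\le\delta(F')$. Let $u$ be a vertex at which $y$ takes its minimum $a$, and let $D$ be a set of $d$ neighbors of $u$ in $F'$. Let $v\in D$ be a vertex at which $y$ takes its minimum $b$ on $D$. Then $a+b\ge1/2$. Put $c=\max\{0,2d-N'\}$ and $c'=\max\{0,N'-2d\}$, and let $D'\subset D$ be a set of $c$ neighbors of $v$ in $F'$. We have
\begin{equation}\label{low}
y\ge1-a-b\ \text{ on }D',\qquad y\ge b\ \text{ on }D\sm D',\qquad y\ge a\ \text{ outside }D.
\end{equation}
On $D'$ we also have $y\ge b\ge a$, so $y\ge1/3$ there. There are $d-c+c'$ vertices outside $D$. Thus $\sum y\ge c/3+(d-c)/2\ge d/3$, which gives $w(F)\ge0.6n$.

Now suppose $N\ge(3+\eps)n$, so that $d-2c\ge\eps n$. The lower bounds in \eqref{low} add up to
\[
\Lambda=\tfrac d2+(d-2c)\bigl(a+b-\tfrac12\bigr)+c'a,
\]
whereas $\sum y<(1+2\eta)n\le d/2+6\eta n$. Hence
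\[
a+b\le\tfrac12+6\eta/\eps,\qquad c'a\le6\eta n,\qquad \textstyle\sum y-\Lambda\le6\eta n.
\]
If $a\le1/5$, then all but $120\eta n$ of the vertices outside $D$ have $y<1/4$, and these form an independent set in $F'$. If $a>1/5$, then $c'\le30\eta n$ and $b\le0.31$. So all but $300\eta n$ vertices of $D\sm D'$ have $y<1/3$. These are independent in $F'$, since an edge between them would form a triangle with $u$ of sum less than $1$.

In either case $F'$ has an independent set $J$ with $|J|\ge N'-d-330\eta n$. The graph $F[J]$ has maximum degree at most $\eta n$, so we may take $A=V(F)\sm J$.
\end{proof}

\begin{defn}
Given $\beta>0$, a \emph{core} of a graph $G$ is a pair of disjoint sets $A_0,I_0$ such that:
\begin{itemize}
\item $|A_0|=\lceil(2-\beta)n\rceil$ and $|I_0|\ge\min\{|G|,12n\}-(2+\beta)n$;
\item every vertex in either set misses at most $\beta n$ vertices of the other;
\item every subgraph of $G-A_0$ has average degree at most $3\beta n$.
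\end{itemize}
\end{defn}

\begin{lem}\label{stab}
Let $1/n\ll\eta\ll\beta\ll\eps\le1$. Let $G$ be $2$-connected, with $|G|\ge(3+\eps)n$ and $\delta(G)\ge(2-\eta)n$. If $G$ is not intrinsically $n$-linked, then it has a core.
\end{lem}

\begin{proof}
Choose $1/n\ll1/M\ll\eta\ll\gamma\ll\beta$, and put $k=\lceil\eta n\rceil$. Suppose $G$ has a cutset of size less than $k$. Delete it, and apply Lemma \ref{conn} to two of the components to get disjoint $k$-connected graphs $H_1,H_2$. After deleting at most $2k$ vertices, each has minimum degree at least $(2-6\eta)n$. So $w(H_1\cup H_2)\ge1.2n$ by Lemma \ref{blocks}, contrary to Lemma \ref{ring}.

Thus $G$ is $k$-connected, and Lemma \ref{ring} gives $w(G)<(1+\eta)n$. Take $A$ from Lemma \ref{blocks}. All but a fraction $\sqrt\gamma$ of the vertices outside $A$ have at most $\sqrt\gamma\,n$ neighbors outside $A$. Each such vertex has at least $(2-2\sqrt\gamma)n$ neighbors in $A$ and misses at most $2\sqrt\gamma\,n$ vertices of $A$. Let $I_0$ consist of $\lceil\min\{|G|,12n\}-(2+\beta)n\rceil$ of them.

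At most $20\sqrt\gamma\,n/\beta$ vertices of $A$ miss more than $\beta n$ vertices of $I_0$. Choose $A_0$ among the others. Since $|A\sm A_0|\le(\beta+\gamma)n$, every subgraph of $G-A_0$ has average degree at most $\gamma n+2(\beta+\gamma)n\le3\beta n$.
\end{proof}

\subsection*{Graphs with a core}

We need two auxiliary facts. The first is a weak form of a theorem of Egawa and Ota \cite{EO}.

\begin{lem}\label{claws}
If $\delta(F)\ge j+2$ and $|F|>20j$, then $F$ contains $j$ disjoint claws.
\end{lem}

\begin{proof}
Let $S$ be a largest set of at most $j$ vertices of degree at least $4j$, and put $k=j-|S|$. If $k>0$, then all degrees in $F-S$ are at least $k+2$ and less than $4j$. Suppose a maximal family of disjoint claws in $F-S$ has fewer than $k$ members, and let it cover $Y$. Every vertex outside $S\cup Y$ has at least $k$ neighbors in $Y$. So $k(|F|-|S|-|Y|)\le4j\cdot4k$, which gives $|F|\le20j$, a contradiction. Thus $F-S$ has $k$ disjoint claws, and claws centered at the vertices of $S$ can be added greedily.
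\end{proof}

\begin{lem}\label{match}
Let $1/n\ll1/M,\alpha$ and $\alpha\ll\eps\le1$. Let $t$ be a positive integer, and suppose $n\le|F|\le2n$, $|F|\ge2t+\eps n$, and $\delta(F)\ge t-\alpha n$. Then one of the following holds:
\begin{enumerate}
\item[(I)] disjoint copies of $K_{2M,2M}$ cover at least $2(t+\alpha n)$ vertices of $F$;
\item[(II)] there is a set $B$ with $t-\sqrt\alpha\,n\le|B|\le t$, each vertex of which has at least $t+\eps n/2$ neighbors outside $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose (I) fails. We may assume $t>\sqrt\alpha\,n$, for otherwise $B=\emptyset$ works. Implicit constants in this proof depend only on $\eps$. Apply the last assertion of Lemma \ref{lp} with $\eta=\alpha$, and double $y$. Then $\delta(F')\ge d:=\lceil t-2\alpha n\rceil$, the sum of $y$ on each edge is at least $1$, and $\sum y\le t+3\alpha n$.

Let $a$ be the minimum of $y$, and let $D$ be a set of $d$ neighbors of a vertex attaining it. Then $y\ge1-a$ on $D$, so $\sum y\ge d+(|F'|-2d)a\ge d+\eps na$. Hence $a=O(\alpha)$, and the sum of $y$ outside $D$ is $O(\alpha n)$. So $J=\{v\notin D:y(v)<1/2\}$ is independent in $F'$, and $D'=V(F')\sm J$ has $d\le|D'|\le d+O(\alpha n)$.

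Every vertex of $J$ has at least $d$ neighbors in $D'$, so $O(\alpha n^2)$ edges between $J$ and $D'$ are absent. Thus all but $O(\alpha n)$ vertices of $D'$ miss at most $\eps n/4$ vertices of $J$. Since $|J|\ge t+3\eps n/4$, we can choose $B$ among these vertices.
\end{proof}

For the next two lemmas, fix
\begin{equation}\label{hier}
1/n\ll\eta\ll\beta\ll\alpha\ll\theta\ll\eps\le1,
\end{equation}
and let $G$ be a graph with $N\ge(3+\eps)n$ vertices and a core $A_0,I_0$. Define
\begin{align*}
I^*&=\{v\notin A_0: v\text{ misses at most }\theta n\text{ vertices of }A_0\},\\
A^*&=\{v\notin A_0: v\text{ has at least }\theta n/2\text{ neighbors in }I^*\}.
\end{align*}
These sets may overlap. Note that $I_0\subset I^*$, and that if $N\le12n$ then at most $2\beta n$ vertices lie outside $A_0\cup I_0$.

\begin{lem}\label{build}
Let $A_1\subset A^*$ with $|A_1|\le2\beta n$. Put $A=A_0\cup A_1$, $I=I^*\sm A_1$, and
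\[
j=\max\{0,2n-|A|\},\qquad t=\max\{0,2n-|I|\}.
\]
Then $G$ is intrinsically $n$-linked if both of the following hold.
\begin{enumerate}
\item[(i)] Either $G[I]$ has $j$ disjoint claws, or else $j=1$, the set $A$ is a clique complete to $I$, and $G[I]$ has a cycle.
\item[(ii)] If $t>0$, then $V(G)=A\cup I$ and $\delta(G)\ge2n+2$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $G$. Call a triangle an \emph{$A$-triangle} if it has two vertices in $A$ and one in $I$, and an \emph{$I$-triangle} if it has two in $I$ and one in $A$. All our squares will have two vertices in each set. We first construct disjoint units that cover $A_1$ and contain exactly $j$ $I$-triangles and at least $t$ $A$-triangles. Every port will have classes $1,3$ in $A_0$ and classes $2,4$ in $I$. Implicit constants in this proof are absolute.

Put $r=\lceil\alpha^{-2}\rceil$ and $M_2=M_2(r)$. By \eqref{hier}, $M_1\theta\ll\eps$ and $M_2\beta\ll\eps$. We have $j\le\beta n$ and $|I_0\cap I|\ge(1+\eps-3\beta)n$, so
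\begin{equation}\label{room}
t\le(1-\eps+3\beta)n,\qquad |A_0|\ge2t+\eps n,\qquad |I|\ge t+\eps n.
\end{equation}
Every vertex of $A_1$ has at least $\theta n/3$ neighbors in $I$.

If $t>0$, then $N\le12n$, and every vertex of $A_0$ misses at most $3\beta n$ vertices of $I$. Also $\delta(G[A])\ge t+2$ by (ii). In this case apply Lemma \ref{match} to $G[A_0]$, with $M\ge10M_2/\alpha$. We refer to its outcomes as (I) and (II). Put $B=\emptyset$ if $t=0$ or if we are in (I). In all cases $|A_0\sm B|\ge n$.
\smallskip

\textbf{Step 1:} Claws in $A$.
\smallskip

In (II) we choose $t-|B|$ disjoint claws in $A\sm B$, each having at least $\theta n/4$ common neighbors in $I$. Let $X\subset A_1$ be the set of vertices of $A$ that miss more than $\theta n$ vertices of $I$. By (ii), each vertex of $X$ has at least $t+\theta n$ neighbors in $A$, hence at least $\theta n/2$ in $A_0\sm B$.

Put $q=t-|B|-|X|$. If $q>0$, then $G[A\sm(B\cup X)]$ has minimum degree at least $q+2$, and Lemma \ref{claws} gives $q$ disjoint claws in it. Each has at least $|I|-4\theta n$ common neighbors in $I$. Then greedily add $\min\{|X|,t-|B|\}$ claws with centers in $X$ and leaves in $A_0\sm B$. Each of these has at least $(\theta/3-9\beta)n$ common neighbors in $I$.
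\smallskip

\textbf{Step 2:} Units for the claws and for $A_1$.
\smallskip

Apply Lemma \ref{gad}(b) to the $j$ claws in $I$, one at a time, with $U\subset A_0\sm B$ and $W\subset I_0\cap I$. In the second alternative of (i), begin instead with one application of Lemma \ref{gad}(c). Next apply Lemma \ref{gad}(b) to the claws of Step 1. Finally apply Lemma \ref{gad}(a) to each vertex of $A_1$ that is not yet in a unit. In these last two stages take $U\subset I$ and $W\subset A_0\sm B$.

Each time, we choose $U$ and $W$ to avoid the earlier units and the chosen claws that are still to be treated. There are only $O(\sqrt\alpha\,n)$ vertices to avoid. There are at least $\theta n/4$ candidates for $U$. Each vertex of $U$ misses at most $\theta n$ of the at least $n$ candidates for $W$. So these choices are possible. We now have exactly $j$ $I$-triangles, and in (II) we have $t-|B|$ $A$-triangles.
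\smallskip

\textbf{Step 3:} The remaining $A$-triangles, when $t>0$.
\smallskip

We repeatedly apply Lemma \ref{gad}(d), with $T,U\subset A_0$ and $W\subset I$. There will be $O(\alpha^2n)$ applications. Each uses $r$ vertices of $T$, and $r+O(1)$ vertices of each of $U$ and $W$. By \eqref{room}, at least $\eps n/2$ vertices of $I$ always remain unused. Given $T$ and $U$, at most $6M_2\beta n$ of these fail to be complete to $T\cup U$, so $W$ can always be found.

In (I), take $T,U$ from opposite sides of one of the copies of $K_{2M,2M}$, and stop once there are at least $t$ $A$-triangles. If we were stuck earlier, every copy would have a side with fewer than $M_2$ unused vertices. These sides together would contain at least $(1-\alpha/20)(t+\alpha n)$ used vertices. But Step 2 used only $O(\beta n)$ vertices in this case, so they contain at most $t+O(\alpha^2n)$, a contradiction.

In (II), take $T\subset B$ and $U\subset A_0\sm B$. Every vertex of $B$ always has at least $\eps n/4$ unused neighbors in $A_0\sm B$, and at least $\eps n/2$ vertices of $A_0\sm B$ remain unused. So the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} provides $T,U$ as long as $\alpha n$ vertices of $B$ are unused. Then treat the remaining vertices of $B$ one at a time. Make each the center of a claw with unused leaves in $A_0\sm B$, and apply Lemma \ref{gad}(b) with unused sets $U\subset I$ and $W\subset A_0\sm B$. These sets exist because $M_1\theta\ll\eps$. This gives exactly $t$ $A$-triangles in all.
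\smallskip

\textbf{Step 4:} Completion.
\smallskip

Count each port as $p$ squares, and let $n-s$ be the total number of cycles in the units. There are $O(\sqrt\alpha\,n)$ units, and $n-s\le t+O(\sqrt\alpha\,n)$. So $s\ge\eps n/2$ by \eqref{room}.

The units use exactly $2(n-s)-j$ vertices of $A$, including all of $A_1$. They use at most $2(n-s)-t$ vertices of $I$. By the definitions of $j$ and $t$, at least $2s$ vertices remain in each of $A_0$ and $I$. Choose disjoint $s$-sets $V_1,V_3\subset A_0$ and $V_2,V_4\subset I$ from them. If $N>12n$, we can and do choose $V_2,V_4$ inside $I_0$.

Every vertex of $A_0$ misses at most $3\beta n$ vertices of $V_2\cup V_4$, and every vertex of $I$ misses at most $\theta n$ vertices of $V_1\cup V_3$. Since $\theta\ll\eps$, Lemma \ref{span} applies with $\ell=4$. It gives a coherent link with $(n-s)+s=n$ components.
\end{proof}

\begin{lem}\label{cover}
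Suppose $\delta(G)\ge(2-\eta)n$ and $G$ is not intrinsically $n$-linked. Then $V(G)=A_0\cup I^*\cup A^*$. If $N>12n$, then also $|A^*|<2n-|A_0|\le\beta n$.
\end{lem}

\begin{proof}
A vertex outside $A_0\cup I^*$ has at least $(\theta-\eta)n$ neighbors outside $A_0$. If $N\le12n$, all but $2\beta n$ of them lie in $I_0$, so the vertex lies in $A^*$.

Let $N>12n$. If $|A^*|\ge2n-|A_0|$, then Lemma \ref{build} applies with $|A_1|=2n-|A_0|$ and $j=t=0$, a contradiction. So $|A^*|<2n-|A_0|$. Any vertices outside $A_0\cup I^*\cup A^*$ would now induce a subgraph of minimum degree at least $(\theta/2-\eta-\beta)n>3\beta n$. This is impossible by the definition of a core.
\end{proof}

\section{Main results}

\begin{thm}\label{thm1}
For every $\eps>0$ there is an $n_0$ such that the following holds for $n\ge n_0$. A $2$-connected graph $G$ is intrinsically $n$-linked if
\begin{enumerate}
\item[(a)] $|G|\ge(3+\eps)n$ and $\delta(G)\ge2n+2$, or
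\item[(b)] $|G|\ge3n$ and $\delta(G)\ge(2+\eps)n$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $\eps\le1$.

(a) Choose constants as in \eqref{hier}, and suppose $G$ is not intrinsically $n$-linked. By Lemma \ref{stab} it has a core. Put $A_1=V(G)\sm(A_0\cup I^*)$. By Lemma \ref{cover}, $A_1\subset A^*$. Also $|A_1|\le2\beta n$, by the same lemma if $|G|>12n$ and by the size of the core otherwise.

In the notation of Lemma \ref{build} we have $V(G)=A\cup I$, so (ii) holds. If $j>0$, then $\delta(G[I])\ge2n+2-|A|=j+2$, and Lemma \ref{claws} gives (i). Hence $G$ is intrinsically $n$-linked, a contradiction.

(b) By (a), we may assume $|G|<(3+\eps/2)n$. Delete vertices to leave a graph $G'$ of order $3n$ with $\delta(G')\ge(2/3+\eps/6)|G'|$.

Let $s_1$ be a large absolute constant, and write $n$ as a sum of integers $n_k$ between $s_1$ and $2s_1$. Form a graph $H$ from disjoint copies $H_k$ of $C_3(n_k)$, by making class $i$ of $H_k$ complete to classes $i\pm1$ of $H_{k+1}$ for all $i$ and $k$. Then $H$ has $3n$ vertices, chromatic number $3$, bounded degree, and bounded bandwidth. The bandwidth theorem \cite{BST} states that, for fixed $\gamma>0$ and large $N$, every $N$-vertex graph with minimum degree at least $(2/3+\gamma)N$ contains every $3$-chromatic $N$-vertex graph of bounded degree and bandwidth $o(N)$. So $H\subset G'$.

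Embed $H$. By $(*)$, each $H_k$ contains a triangle with three disjoint ports. Apply Lemma \ref{span} to the rest of $H_k$, using one of these ports. This splits $H_k$ into a coherent link of triangles and two ports. Join consecutive links by Lemma \ref{join}, and divide the two remaining ports into lifts. The result is a coherent link of $n$ triangles.
\end{proof}

\begin{cor}\label{cor}
For all sufficiently large $n$, every graph of minimum degree at least $3n-1$ is intrinsically $n$-linked. The largest chromatic number of a graph that is not intrinsically $n$-linked is exactly $3n-1$.
\end{cor}

\begin{proof}
Suppose $\delta(G)\ge3n-1$. Let $F$ be a maximal $2$-connected subgraph containing at most one cut vertex of $G$. All vertices of $F$, except possibly one vertex $v$, have degree at least $3n-1$ in $F$. If $|F|=3n$, then $F=K_{3n}$, and Theorem \ref{thm1}(b) applies.

Otherwise choose a neighbor $u$ of $v$ in $F$ such that $F-\{u,v\}$ is connected. Any neighbor will do if $F-v$ is $2$-connected. If it is not, each end piece of its decomposition at cut vertices contains a suitable neighbor, because $F$ is $2$-connected. Contracting $uv$ gives a $2$-connected graph with at least $3n$ vertices and minimum degree at least $3n-2$. Theorem \ref{thm1}(b) applies to this minor.

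So if a graph is not intrinsically $n$-linked, each of its subgraphs has a vertex of degree at most $3n-2$, and greedy coloring uses at most $3n-1$ colors. The graph $K_{3n-1}$ attains this bound, since it does not have $n$ disjoint cycles.
\end{proof}

\begin{thm}\label{thm2}
There are absolute constants $C$ and $n_0$ such that, for $n\ge n_0$ and $N\ge Cn$, the maximum number of edges of an $N$-vertex graph that is not intrinsically $n$-linked is exactly $2nN-n(2n+1)$.
\end{thm}

\begin{proof}
Put $f(N)=2nN-n(2n+1)$. For the lower bound, take a clique $K=K_{2n-1}$ complete to a path on $N-2n+1$ vertices. This graph has $f(N)$ edges. Place the path along a line, and place the vertices of $K$ in different half-planes bounded by that line. Join them to the path by straight segments, so that each vertex of $K$ spans a triangular disk with the path. Route the edges of $K$ in the complement of these disks.

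A cycle with fewer than two vertices in $K$ has exactly one, say $a$. It bounds a subdisk whose interior meets the graph only in edges at $a$. So it is split from all other components of any link containing it. Hence every component of a non-split link with at least two components uses two vertices of $K$, and there are at most $n-1$ components.

For the upper bound, fix the constants in \eqref{hier} with $\eps=1/2$, and put
\[
g(N)=\max\{f(N),\,(2-\eta)n(N-1)\}.
\]
Since $g(N)=f(N)$ for $N\ge3n/\eta$, it suffices to show that $e(G)\le g(|G|)$ whenever $G$ is not intrinsically $n$-linked. Let $G$ be a counterexample of least order $N$.

We have $g(N)-g(N-1)\ge(2-\eta)n$, so $\delta(G)>(2-\eta)n$. Since $g$ is convex and $g(1)=0$, we have $g(N_1)+g(N_2)\le g(N_1+N_2-1)$, so $G$ is $2$-connected. From $\binom N2>(2-\eta)n(N-1)$ we get $N\ge3.5n$. Thus $G$ has a core, by Lemma \ref{stab}. If $N\le12n$, then
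\[
e(G)\le\binom{|A_0|}2+|A_0|(N-|A_0|)+\tfrac32\beta nN\le2nN-2n^2+18\beta n^2<g(N).
\]
So $N>12n$.

Use the notation of Lemma \ref{build} with $A_1=A^*$. By Lemma \ref{cover}, $V(G)=A\cup I$, $t=0$, and $|A|=2n-j$ with $1\le j\le\beta n$. Since $I$ is disjoint from $A^*$, the graph $G[I]$ has maximum degree less than $\theta n/2$. By Lemma \ref{build} it does not have $j$ disjoint claws. Deleting a maximal family of disjoint claws leaves maximum degree at most $2$, so
\[
e(G[I])\le|I|+2(j-1)\theta n.
\]
On the other hand,
\begin{equation}\label{count}
e(G)>f(N)=\binom{|A|}2+|A||I|+j|I|-\binom{j+1}2,
\end{equation}
so $e(G[I])>j|I|-\binom{j+1}2$. Hence $(j-1)(|I|-2\theta n)<\binom{j+1}2$. As $|I|>10n$ and $j\le\beta n$, this forces $j=1$.

Now $e(G[I])\le|I|$. So \eqref{count} implies that $e(G[I])=|I|$ and that $A$ is a clique complete to $I$. In particular $G[I]$ has a cycle. This is the second alternative in Lemma \ref{build}(i), so $G$ is intrinsically $n$-linked, a contradiction.
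\end{proof}

\begin{rem}
The degree $2n+2$ in Theorem \ref{thm1}(a) cannot be lowered for any order $N\ge4n$. Take $2n-1$ independent vertices complete to a cycle $O$ of length $N-2n+1$. This graph is $(2n+1)$-connected. Embed $O$ as a convex plane polygon, and cone it from $2n-1$ points, off the plane, on a perpendicular line through its interior. No cycle is disjoint from $O$, and a cycle through exactly one cone point bounds a disk in its cone. As in the proof of Theorem \ref{thm2}, there is no non-split $n$-component link.

The order $3n$ in Theorem \ref{thm1}(b) is needed to have $n$ disjoint cycles. The hypothesis of $2$-connectivity is also needed, as is shown by copies of $K_{3n-1}$ that share one vertex and are embedded in balls meeting only at that vertex.
\end{rem}

\begin{rem}
Some lower bound on $n$ is necessary in Theorem \ref{thm1}(b) and Corollary \ref{cor}, because $K_9$ is not intrinsically $3$-linked \cite{FNP}. Our constants come from Ramsey's theorem and the regularity lemma and are very large, so the proofs say nothing about small $n$. We also do not determine the exact degree threshold for graphs of order $(3+o(1))n$, where Theorem \ref{thm1}(b) gives it only asymptotically.
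\end{rem}

\end{document}
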